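\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Rs}{{}^{(3)}\!R}
\newcommand{\Acc}{{\cal A}}
\newtheorem{result}{Result}
\begin{document}

\title{Cosmic acceleration with nonminimal coupling:\\
exact conditions and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition is derived for a scalar field with
potential $V(\phi)$ and nonminimal coupling (NMC) $\xi R\phi^2/2$ to
be able to accelerate the universe. It holds for every $\xi$, allows
for ordinary matter, shear and non-negative spatial curvature, and
extends to any coupling function and any number of fields. With a
positive gravitational coupling, NMC alone can produce acceleration if
and only if $\xi>5/24$. Such acceleration is always brief. In any
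scalar-tensor theory with positive kinetic terms and no potential, a
spatially flat universe accelerates for fewer than $N_0\simeq 1.256$
consecutive e-folds, where $e^{N_0}=1+2N_0$, and this constant is
optimal. The optimal bound on the growth of $aH$ is also obtained in
closed form as a function of $\xi$.
\end{abstract}

\section{Introduction}

Modern cosmology invokes accelerated expansion twice, during inflation
and at the present epoch, and in both cases the favourite agent is a
scalar field. In curved space such a field generally couples to the
Ricci scalar $R$ \cite{CCJ}. This nonminimal coupling (NMC) is
essential in Higgs inflation \cite{BS} and is used in current models
of quintessence \cite{Wolf}. The Lagrangian density
is\footnote{The signature is $-+++$, units are such that $8\pi G=1$,
and a prime denotes $d/d\phi$. Conformal coupling is $\xi=1/6$.
Acceleration always refers to the Jordan frame metric $g_{ab}$, to
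which matter couples.}
\be \label{Lxi}
{\cal L}=\frac{1}{2}\left(1-\xi\phi^2\right)R
-\frac{1}{2}\nabla^c\phi\nabla_c\phi-V(\phi)+{\cal L}_m \; ,
\ee
where ${\cal L}_m$ describes ordinary matter.

For $\xi=0$, accelerating solutions pass through a given value of
$\phi$ exactly when $V(\phi)>0$. The analogous question for
$\xi\neq 0$ was posed by Faraoni \cite{F00}. Working in a spatially
flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe, he found
that acceleration requires
\be \label{old}
V-\frac{3\xi}{2}\,\phi V'>0 \qquad \left(\xi\leq 1/6\right) \; ,
\ee
and that, in this range of $\xi$, there is no acceleration if $V=0$.
Three problems remained.\\[6pt]
1) The condition (\ref{old}) is not sufficient, so it cannot tell
which potentials do allow acceleration.\\[6pt]
2) The range $\xi>1/6$ was left open, even for $V=0$
\cite{F00,F01}.\\[6pt]
3) If NMC can replace a positive potential, one needs to know how much
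accelerated expansion it can supply.\\

Partial answers are available for $V=0$. Levin \cite{Levin1} gave the
condition for acceleration of an empty flat FLRW universe in a general
scalar-tensor theory. She also argued, from the deceleration of the
Einstein frame, that this kinetic inflation does not by itself solve
the horizon problem \cite{Levin2}. J\"arv, Kuusk and Saal \cite{JKS}
discussed the conditions for acceleration in the FLRW phase space, and
obtained a necessary condition on the coupling function for flat dust
models with no potential. Esposito-Far\`ese and Polarski \cite{EP}
prescribed a particular Hubble diagram and found that a theory with no
potential reproduces it only over a limited range of redshifts.

Other results concern asymptotic or averaged behaviour. Bieli
\cite{Bieli} proved late-time acceleration for a class of potentials.
Hrycyna \cite{Hrycyna} studied the fixed points at infinite $\phi$,
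which include a de Sitter state for $\xi=3/16$ in the region
$1-\xi\phi^2<0$. Brown, Fewster and Kontou \cite{BFK} bounded averages
of the timelike Ricci curvature for a massive field with
$0\leq\xi\leq 1/6$.

In this paper the first two problems are solved by computing the exact
supremum of $\ddot a/a$ at each value of the field, for every $\xi$
and every $V$ (Results 1 and 2). The calculation does not assume any
symmetry of spacetime. For $V=0$ and flat FLRW universes it overlaps
with Refs.~\cite{Levin1,JKS}; in particular, the threshold $\xi=5/24$
for empty flat universes can be extracted from Levin's inequality. The
third problem is solved for flat homogeneous universes by two optimal
bounds. One limits the number of e-folds by a pure number, independent
of the coupling function and of the equation of state (Result 3). The
other limits the growth of $aH$ at given $\xi$ (Result 4). To our
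knowledge the criterion for general potentials and both bounds are
new. No-go theorems in the form of a maximum number of e-folds were
obtained earlier, in the different setting of extra dimensions, by
Wesley \cite{Wesley}.

Sec.~2 collects the field equations. The exact conditions for
acceleration are derived in Sec.~3, and the amount of acceleration
available without a positive potential in Sec.~4. In Sec.~5 the
results are applied to the usual potentials, and Sec.~6 contains the
conclusions.

\section{Field equations}

It costs little to consider the more general theory
\be \label{L}
{\cal L}=\frac{1}{2}F(\phi)R
-\frac{1}{2}Z_{IJ}(\phi)\nabla^c\phi^I\nabla_c\phi^J
-V(\phi)+{\cal L}_m \; ,
\ee
where $F$, $Z_{IJ}$ and $V$ are smooth, $Z_{IJ}$ is positive definite,
and ${\cal L}_m$ does not contain the scalars. Dot products, norms,
gradients $\partial F$, Christoffel symbols $\Gamma^I_{JK}$ and the
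Hessian $F_{;IJ}$ refer to the metric $Z_{IJ}$. The field equations
are
\begin{align}
FG_{ab}={}&T_{ab}+Z_{IJ}\Big(\nabla_a\phi^I\nabla_b\phi^J
-\frac{1}{2}g_{ab}\nabla^c\phi^I\nabla_c\phi^J\Big)-Vg_{ab}
\nonumber\\
&+\nabla_a\nabla_bF-g_{ab}\Box F \; , \label{Einstein}
\end{align}
\be \label{KG}
\Box\phi^I+\Gamma^I_{JK}\nabla^c\phi^J\nabla_c\phi^K
=\partial^IV-\frac{R}{2}\,\partial^IF \; ,
\ee
where $T_{ab}$ is the conserved stress-energy tensor of matter. Taking
the trace of Eq.~(\ref{Einstein}) and eliminating $\Box F$ with
Eq.~(\ref{KG}), one finds
\be \label{trace}
DR=\left(Z_{IJ}+3F_{;IJ}\right)\nabla^c\phi^I\nabla_c\phi^J
+4V+3\,\partial F\cdot\partial V-T^c{}_c \; ,
\ee
where
\be
D\equiv F+\frac{3}{2}\left|\partial F\right|^2 \; .
\ee

Let $\Sigma$ be a piece of spacelike hypersurface on which the scalars
are constant. It can be a time slice of a homogeneous universe or, for
one field, a level surface of any solution with timelike gradient. The
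geodesics normal to $\Sigma$ have tangent $n^a$, proper time $t$,
expansion $3H=3\dot a/a$ and shear
$\sigma^2\equiv\sigma_{ab}\sigma^{ab}$; this defines the local scale
factor $a$. Let $\Rs$ be the scalar curvature of $\Sigma$, let
$u^I=\dot\phi^I$, and let $\rho$ and $P$ be the energy density and the
mean pressure of matter relative to $n^a$.

On $\Sigma$, Eq.~(\ref{Einstein}) gives
$FG_{ab}n^an^b=\rho+|u|^2/2+V-3H\dot F$. The Gauss equation
$2G_{ab}n^an^b=\Rs+6H^2-\sigma^2$ turns this into the constraint
\be \label{constraint}
C(u,H)=2V+2\rho+F\left(\sigma^2-\Rs\right) \; .
\ee
The Raychaudhuri and Gauss equations give
$6\ddot a/a=R-6H^2-\sigma^2-\Rs$, so that by Eq.~(\ref{trace})
\be \label{acc}
6D\,\frac{\ddot a}{a}=Q(u,H)+4V+3\,\partial F\cdot\partial V
+\rho-3P-D\left(\sigma^2+\Rs\right) \; .
\ee
Here $C$ and $Q$ are the quadratic forms
\begin{align}
C(u,H)&=6FH^2+6H\,u\cdot\partial F-|u|^2 \; ,\\
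Q(u,H)&=-|u|^2-3F_{;IJ}u^Iu^J-6DH^2 \; .
\end{align}
Conversely, if $D\neq0$, any values $(\phi,u,H,\rho)$ that satisfy
Eq.~(\ref{constraint}) with $\sigma=\Rs=0$ are initial data for a flat
FLRW solution with dust. Indeed, Eqs.~(\ref{KG}) and (\ref{trace}) and
the conservation law then form a regular system of ordinary
differential equations, which preserves the constraint.

By a {\em flat universe} we mean a flat FLRW or Bianchi~I solution with
homogeneous scalars and a comoving perfect fluid. In a flat universe
the spatial trace of $R_{ab}$ is $3\dot H+9H^2$, and
Eq.~(\ref{Einstein}) and the conservation law give
\be \label{flat}
\frac{d}{dt}\left[a^3\left(\dot F+2HF\right)\right]
=a^3\left(2V+\rho-P\right) \; ,\qquad
\dot\rho=-3H\left(\rho+P\right) \; .
\ee
The first of these equations is the one used in
Refs.~\cite{BEPS,EP} to reconstruct a theory from its expansion
history.

\section{Necessary and sufficient conditions for acceleration}

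A solution is called {\em admissible} at a point of $\Sigma$ if, at
that point,
\be \label{admissible}
F>0 \; ,\qquad \rho\geq0 \; ,\qquad P\geq0 \; ,\qquad \Rs\geq0 \; .
\ee
No energy condition is imposed on the scalars. For a fixed field value
with $F(\phi)>0$, let $\Acc(\phi)$ be the supremum of $\ddot a/a$ over
all admissible solutions taking that value. Acceleration is
{\em possible at} $\phi$ precisely when $\Acc(\phi)>0$.

\subsection{Arbitrary coupling function}

Define
\be
{\cal S}(\phi)=\left\{\mu\in\mathbb{R}\;:\;
Q(u,H)+\mu\,C(u,H)\leq0\ \mbox{ for all }(u,H)\right\} \; .
\ee
Setting $u=0$ shows that $\mu F\leq D$ for $\mu\in{\cal S}$.
Eqs.~(\ref{constraint}) and (\ref{acc}) combine into
\begin{align}
6D\,\frac{\ddot a}{a}={}&(4-2\mu)V+3\,\partial F\cdot\partial V
\nonumber\\
&+(Q+\mu C)-(2\mu-1)\rho-3P-(D+\mu F)\sigma^2-(D-\mu F)\,\Rs \; .
\label{identity}
\end{align}
If $\mu\in{\cal S}$ and $\mu\geq1/2$, no term in the second line is
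positive. Hence, for every such $\mu$,
\be \label{upper}
6D\Acc\leq(4-2\mu)V+3\,\partial F\cdot\partial V \; .
\ee

To see that nothing has been lost we use Yakubovich's S-lemma
\cite{PT}. Let $f_1$ and $f_2$ be real polynomials of degree at most
two on $\mathbb{R}^n$, with $f_2>0$ somewhere. The lemma states that,
if $f_1\leq0$ wherever $f_2\geq0$, then $f_1+\nu f_2\leq0$ everywhere
for some $\nu\geq0$.

Let $\Acc_0\leq\Acc$ be the supremum of $\ddot a/a$ over flat FLRW
solutions with dust. These correspond to all the pairs $(u,H)$ with
$2\rho=C-2V\geq0$. One may require $H>0$, because the pairs with
$H\neq0$ are dense in this set and $Q$ and $C$ are even. Suppose that
$\Acc_0$ is finite. By Eq.~(\ref{acc}) the lemma applies to
\be
f_1=Q+\frac{C}{2}+3V+3\,\partial F\cdot\partial V-6D\Acc_0 \; ,
\qquad f_2=C-2V \; ,
\ee
where $f_2>0$ for $u=0$ and large $H$. With $\mu=\nu+1/2$ it gives
\be
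Q+\mu C+(4-2\mu)V+3\,\partial F\cdot\partial V\leq6D\Acc_0
\qquad\mbox{for all }(u,H) \; .
\ee
Scaling $(u,H)$ to infinity shows that $\mu\in{\cal S}$. Setting
$(u,H)=0$ and comparing with (\ref{upper}) shows that $\Acc=\Acc_0$,
and that (\ref{upper}) is an equality for this $\mu$. Therefore:

\begin{result}
In the theory (\ref{L}), at any field value with $F>0$,
\be \label{general}
\Acc=\min_{\mu\in{\cal S},\ \mu\geq1/2}\;
\frac{(4-2\mu)V+3\,\partial F\cdot\partial V}{6D} \; ,
\ee
and $\Acc=+\infty$ if there is no such $\mu$. The same supremum is
obtained from expanding flat FLRW universes with dust alone.
\end{result}

A simple consequence follows from the identity
\be
-\Big(Q+\frac{C}{2}\Big)=\Big|\frac{u}{2}-3H\partial F\Big|^2+3FH^2
+3\Big(F_{;IJ}+\frac{5}{12}Z_{IJ}\Big)u^Iu^J \; .
\ee
Wherever $F_{;IJ}+\frac{5}{12}Z_{IJ}$ is positive semidefinite one has
$1/2\in{\cal S}$, and admissible solutions satisfy
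\be \label{half}
\frac{\ddot a}{a}\leq\frac{V+\partial F\cdot\partial V}{2D} \; .
\ee
For canonical fields with $F=1-\sum_I\xi_I(\phi^I)^2$, the hypothesis
is that all the $\xi_I$ are at most $5/24$.

\subsection{The coupling $\xi R\phi^2/2$}

For the theory (\ref{Lxi}) the set ${\cal S}$ can be found explicitly.
Here $F=1-\xi\phi^2$ and $D=1+\xi c\,\phi^2$, where $c\equiv6\xi-1$.
For $D>0$ define
\be \label{sdef}
s\equiv\frac{6\xi\phi}{\sqrt{6D}} \; ,\qquad\mbox{so that}\qquad
1-s^2=\frac{F}{D} \; ,\qquad 1+c-cs^2=\frac{6\xi}{D} \; .
\ee
The region $F>0$ is $|s|<1$. In terms of the variables
\be
X=(1+s)\sqrt{6D}\,H+\dot\phi \; ,\qquad
Y=(1-s)\sqrt{6D}\,H-\dot\phi \; ,
\ee
the two quadratic forms are
\be \label{XY}
C=XY \; ,\qquad
Q=-\frac{1}{4}\left(\alpha_-X^2+\alpha_+Y^2\right)
-\frac{3\xi}{D}\,XY \; ,
\ee
where $\alpha_\pm\equiv1-c(1\pm s)^2$. Hence $\mu\in{\cal S}$ if and
only if $\alpha_\pm\geq0$ and
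\be
\Big(\mu-\frac{3\xi}{D}\Big)^2\leq\frac{\alpha_+\alpha_-}{4}
=\frac{9\xi^2}{D^2}-c \; .
\ee
The set ${\cal S}$ is thus empty when
\be \label{kinetic}
c\left(1+|s|\right)^2>1 \; .
\ee
Otherwise ${\cal S}=[\mu_-,\mu_+]$, with
\be \label{mu}
\mu_\pm=\frac{3\xi}{D}\pm\sqrt{\frac{9\xi^2}{D^2}+1-6\xi} \; .
\ee

For $|s|<1$ one has
$2\mu_+=1+c(1-s^2)+\sqrt{\alpha_+\alpha_-}\geq1$. This is evident for
$c\geq0$, and for $c<0$ it follows from $\alpha_\pm>|c|(1\pm s)^2$.
The minimum in Eq.~(\ref{general}) is therefore attained at $\mu_+$ if
$V\geq0$, and at $\max(\mu_-,1/2)$ if $V<0$.

We call the set of field values satisfying (\ref{kinetic}) the
{\em kinetic region}. It is empty for $\xi\leq1/6$ and contains every
$\phi$ for $\xi>1/3$. In between it is $|s|>c^{-1/2}-1$ or, by
Eq.~(\ref{sdef}),
\be
\xi\phi^2>\frac{\left(1-\sqrt c\,\right)^2}{2\,c^{3/2}}
\qquad\left(1/6<\xi\leq1/3\right) \; .
\ee
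It meets the region $|s|<1$ if and only if $c>1/4$, that is
$\xi>5/24$. We have proved:

\begin{result}
Consider the theory (\ref{Lxi}), with any $\xi$ and any $V$, at a
field value with $1-\xi\phi^2>0$. In the kinetic region, which is
present only for $\xi>5/24$, $\ddot a/a$ is unbounded above whatever
the potential. Elsewhere
\be \label{exact}
\Acc=\frac{(2-\mu_*)V-3\xi\phi V'}{3D} \; ,\qquad
\mu_*=\begin{cases}\mu_+ & (V\geq0)\\
\max(\mu_-,1/2) & (V<0)\end{cases}
\ee
and acceleration is possible if and only if
\be \label{new}
(2-\mu_*)\,V>3\xi\phi V' \; .
\ee
In particular, for $V\equiv0$ admissible accelerating solutions exist
if and only if $\xi>5/24$.
\end{result}

\subsection{Universes containing only the scalar field}

The setting in which (\ref{old}) was first derived is a flat FLRW
universe with $\rho=P=0$. Here the restriction $F>0$ can be removed.

For $D>0$ the constraint reads $XY=2V$. On this curve the infimum of
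$\alpha_-X^2+\alpha_+Y^2$ is $-\infty$ in the kinetic region, and
$4\sqrt{\alpha_+\alpha_-}\,|V|$ outside it. By Eqs.~(\ref{acc}) and
(\ref{XY}), the supremum of $\ddot a/a$ is infinite in the first case.
In the second it is given by the expression for $\Acc$ in
Eq.~(\ref{exact}), with $\mu_*=\mu_+$ for $V\geq0$ and $\mu_*=\mu_-$
for $V<0$.

For $D<0$ the form $C=6DH^2-(\dot\phi+6\xi\phi H)^2$ is negative
definite, so solutions exist only where $V\leq0$. The extreme values of
$-Q/C$ are the roots of $\det(Q+\mu C)=0$, which are again the numbers
(\ref{mu}). The same expression for the supremum then holds with
$\mu_*=\mu_-$.

One can now locate the condition (\ref{old}). For $\xi\leq1/6$ and
$D>0$ one has $\mu_-\leq0<\mu_+$, and (\ref{old}) is what
Eq.~(\ref{identity}) gives for the choice $\mu=0$. This choice is never
optimal when $V>0$. For $0<\xi\leq1/6$ one has $D\leq1$ and
$\mu_+\geq1$, so the true upper limit on $\phi V'/V$ is at most half of
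that allowed by (\ref{old}).

\subsection{Negative spatial curvature}

The assumption $\Rs\geq0$ cannot be dropped. Consider an empty FLRW
universe with $F>0$ and $\xi\phi\neq0$. Eliminating $\Rs$ between
Eqs.~(\ref{constraint}) and (\ref{acc}) gives
\be
6D\,\frac{\ddot a}{a}=c\,\dot\phi^2
-\frac{D}{F}\left(\dot\phi^2+12\xi\phi\dot\phi H+2V\right)
+4V-6\xi\phi V' \; .
\ee
Keep $\phi$ and $\dot\phi$ fixed, with $\xi\phi\dot\phi<0$, and let
$H\to+\infty$. Then $\Rs$ becomes negative and $\ddot a/a\to+\infty$.
In open universes, therefore, no condition on the potential excludes
acceleration.

\section{The amount of acceleration without a positive potential}

Throughout this section we consider flat universes with
\be \label{hyp}
F>0 \; ,\qquad H>0 \; ,\qquad \rho\geq0 \; ,\qquad P\geq0 \; .
\ee
No equation of state is assumed. We write $N=\ln a$ and
$q=-\ddot a/(aH^2)$, so that $d\ln(aH)/dN=-q$.

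\subsection{A universal bound on the number of e-folds}

For the general theory (\ref{L}) introduce
\be
x=a^3FH \; ,\qquad y=\frac{a^3\rho}{3H} \; ,\qquad
w=a^3\left(\dot F+2HF\right) \; ,\qquad p=\frac{a^3P}{H} \; .
\ee
Then $x>0$, $y\geq0$ and $p\geq0$. These definitions and
Eqs.~(\ref{flat}) give
\be \label{system}
\frac{dx}{dN}=w-qx \; ,\qquad
\frac{dy}{dN}=(1+q)y-p \; ,\qquad
\frac{dw}{dN}=3y-p+\frac{2a^3V}{H} \; ,
\ee
while the constraint (\ref{constraint}) becomes
\be \label{k}
k\equiv w-x-y=\frac{a^3}{6H}\left(|u|^2+F\sigma^2+2V\right) \; .
\ee
Now set $V=0$, so that $k\geq0$. The concave function
\be
f(\tau)=1+2\tau-e^\tau
\ee
vanishes at $\tau=0$ and at $\tau=N_0\simeq1.256$, and is positive in
between.

Suppose that $q\leq0$ on an interval of $N_0$ e-folds, which we take
to be $0\leq N\leq N_0$. Put $\tau=N_0-N$ and
\be \label{W}
W\equiv(1-\tau)\,w-x+\left(3\tau-e^\tau\right)y
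=(1-\tau)\,k-\tau x+f(\tau)\,y \; .
\ee
This is the value that $k$ would have at $N=N_0$ if the remaining
evolution had $q=P=0$. From Eqs.~(\ref{system}),
\be \label{dW}
\frac{dW}{dN}=q\left[x+\left(3\tau-e^\tau\right)y\right]
-f(\tau)\,p \; .
\ee

We claim that the square bracket is positive whenever $W<0$ and
$\tau>0$. For $1\leq\tau\leq N_0$ this holds because
$3\tau-e^\tau=\tau-1+f(\tau)\geq0$. For $0<\tau<1$, Eq.~(\ref{W})
gives
\be
\tau\left[x+\left(3\tau-e^\tau\right)y\right]
=-W+(1-\tau)\,k+\left[1+2\tau+3\tau^2-(1+\tau)e^\tau\right]y \; .
\ee
The Taylor coefficients of $(1+\tau)e^\tau$ are positive, so on this
range $(1+\tau)e^\tau\leq1+2\tau+(2e-3)\tau^2$. Since $2e-3<3$, the
coefficient of $y$ is positive, and the claim follows.

By Eq.~(\ref{dW}), $W$ cannot increase while it is negative. At $N=0$
one has $W=(1-N_0)k-N_0x<0$, and so $W<0$ at $N=N_0$ as well. But at
$N=N_0$ one has $W=k\geq0$. This contradiction shows that no such
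interval exists.

It remains to show that $N_0$ cannot be lowered. Fix $N_1<N_0$ and
solve the linear system (\ref{system}) with $V=p=0$, a constant
$q=-\delta<0$, and $(x,y,w)=(\delta,1,1+2\delta)$ at $N=0$. All three
functions stay positive, and $k(0)=\delta$. As $\delta\to0$ the
solution converges in $C^1[0,N_1]$ to
\be
x=3e^N-3-2N \; ,\qquad y=e^N \; ,\qquad w=3e^N-2 \; ,\qquad
k=f(N) \; .
\ee
Since $f$ has slope $1$ at the origin and is positive on $(0,N_1]$,
one has $k>0$ on $[0,N_1]$ for small $\delta$.

Following the reconstruction method of Ref.~\cite{BEPS}, define
\be
H=a^{\delta-1} \; ,\qquad F=\frac{x}{a^3H} \; ,\qquad
\rho=\frac{3Hy}{a^3}=\frac{3}{a^3} \; ,\qquad
\dot\phi=\sqrt{\frac{6Hk}{a^3}} \; .
\ee
As $\dot\phi>0$, this determines $F$ as a smooth positive function of a
single canonical field $\phi$. Eqs.~(\ref{constraint}) and
(\ref{flat}) hold by construction, and for a flat FLRW metric they are
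the Einstein equations and the conservation law. Eq.~(\ref{KG}) then
follows from the Bianchi identities, because $\dot\phi\neq0$. This
universe accelerates for $N_1$ e-folds. Therefore:

\begin{result}
In any theory (\ref{L}) with $V=0$, a flat universe satisfying
(\ref{hyp}) and $\ddot a\geq0$ for $t_1\leq t\leq t_2$ has
\be
\ln\frac{a(t_2)}{a(t_1)}<N_0\simeq1.256 \; ,
\ee
where $N_0$ is the positive root of $e^{N_0}=1+2N_0$. No smaller
constant is valid for all coupling functions, even with one field and
dust.
\end{result}

Some hypothesis on the curvature is needed here too. For $\xi=1/6$ and
$V=0$ there is an empty open universe, of the type found by Bekenstein
\cite{Bekenstein}, given in conformal time by $a=\cosh\eta$ and
$a\phi=\sqrt6\cosh(\eta-\eta_0)$. With $\eta_0>0$, it has $F>0$ and
$\ddot a>0$ for all $\eta>\eta_0/2$. The positivity of $Z_{IJ}$ is also
essential, since a negative Brans-Dicke parameter allows unlimited
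kinetic inflation \cite{GV,Levin1}.

\subsection{The growth of $aH$}

A short phase can still change $aH$ by a large factor, if $H$ grows
quickly. We now find the largest possible factor in the theory
(\ref{Lxi}). The argument covers not only $V=0$ but every potential
satisfying
\be \label{class}
0\leq V\leq2\xi\phi V'
\ee
in the region $F>0$. For these potentials Eq.~(\ref{half}) excludes
acceleration when $\xi\leq5/24$, so we assume $\xi>5/24$, that is
$c>1/4$.

Put $v=-\dot\phi/(\sqrt{6D}\,H)$. The constraint reads
\be \label{vconstraint}
1-(s-v)^2=\frac{2V+2\rho+F\sigma^2}{6DH^2}\geq0 \; .
\ee
Since $4V-6\xi\phi V'\leq V$, Eqs.~(\ref{acc}) and (\ref{vconstraint})
give
\be \label{qbound}
-q\leq cv^2-1+\frac{V+\rho}{6DH^2}
\leq cv^2-\frac{1}{2}-\frac{(s-v)^2}{2} \; .
\ee
In particular, $\dot\phi\neq0$ during acceleration. From
$ds/d\phi=\sqrt6\,\xi D^{-3/2}$ and Eq.~(\ref{sdef}) one also obtains
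\be \label{ds}
\frac{ds}{dN}=-v\left(1+c-cs^2\right) \; .
\ee

Consider any interval of time in whose interior $\dot\phi\neq0$. After
the replacement $\phi\to-\phi$, if necessary, $0<v\leq1+s$ and $s$
decreases. Divide the last member of (\ref{qbound}) by $v$. The
derivative of the quotient with respect to $v$ is
\be
c-\frac{1}{2}+\frac{1+s^2}{2v^2}\geq
c-\frac{1}{2}+\frac{1+s^2}{2(1+s)^2}\geq c-\frac{1}{4}>0 \; ,
\ee
so the quotient is largest at $v=1+s$. Together with Eq.~(\ref{ds})
this yields
\be \label{gain}
-\frac{d\ln(aH)}{ds}\leq\frac{c(1+s)^2-1}{(1+s)(1+c-cs^2)}
=\frac{2c}{1+c-cs^2}-\frac{1}{1+s} \; .
\ee
The right hand side is positive only for $s>s_*\equiv c^{-1/2}-1$.
Hence the increase of $\ln(aH)$ is at most its integral from $s_*$ to
$1$, which we call $\ln M$.

Define $\theta>0$ by $\cosh^2\theta=6\xi$, so that $c=\sinh^2\theta$.
Then
\be \label{I}
I\equiv\int_{s_*}^1\frac{2c\,ds}{1+c-cs^2}
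=\tanh\theta\;\ln\Big(e^{3\theta}\tanh\frac{\theta}{2}\Big) \; ,
\ee
and
\be \label{M}
M(\xi)=\frac{1}{2\sinh\theta}
\Big(e^{3\theta}\tanh\frac{\theta}{2}\Big)^{\tanh\theta} \; .
\ee
The quantity in parentheses exceeds $1$ because $I>0$. Consequently
\be
1<M<\frac{e^{3\theta}}{2+2\cosh\theta}<e^{2\theta}<24\,\xi \; ,
\ee
and Eq.~(\ref{M}) shows that $M/(24\xi)\to1$ as $\xi\to\infty$.

For $V=\rho=P=\sigma=0$ the constraint has the branch $v=1+s$, on which
(\ref{gain}) is an equality. By Eq.~(\ref{ds}), a solution on this
branch that starts arbitrarily close to $s=1$ reaches $s_*$. Thus $M$
cannot be lowered when $V=0$. The same holds for any fixed potential
obeying (\ref{class}). In time units set by the initial Hubble rate
$H_1$, the potential enters the equations as $V/H_1^2$, and the
previous solution is recovered as $H_1\to\infty$.

The duration is bounded as well. During acceleration (\ref{qbound})
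gives $v>(2c)^{-1/2}$ and (\ref{gain}) gives $s>s_*$. By
Eqs.~(\ref{ds}) and (\ref{I}),
\be
\Delta N<\frac{I}{\sqrt{2c}}<\frac{3\theta}{\sqrt2\,\cosh\theta}
<\sqrt2 \; .
\ee
The last step holds because the minimum of $\cosh\theta-3\theta/2$ is
$\frac{\sqrt{13}}{2}-\frac{3}{2}\ln\frac{3+\sqrt{13}}{2}>0$.

Could an oscillating field exceed the factor $M$ by accelerating
repeatedly? For $V=0$ it cannot. Define
\be
h=H+\frac{\dot F}{2F} \; ,\qquad
\chi=\frac{\sqrt D\,\dot\phi}{\sqrt6\,F} \; ,\qquad
\mbox{so that}\quad H=h+s\chi \; .
\ee
Here $ah$ is the comoving Hubble rate of the Einstein frame, whose
decrease is the basis of Levin's argument \cite{Levin2}. The
constraint, the first of Eqs.~(\ref{flat}), and Eq.~(\ref{KG}) with $R$
eliminated through Eq.~(\ref{trace}) become, respectively,
\be
h^2-\chi^2=\frac{2\rho+F\sigma^2}{6F} \; ,
\ee
\be
\frac{d}{dt}\left(a^3Fh\right)=\frac{a^3}{2}\left(\rho-P\right) \; ,
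\qquad
\frac{d}{dt}\left(a^3F\chi\right)
=-\frac{a^3s}{6}\left(\rho-3P\right) \; .
\ee
Since $d\ln(a^2F)/dt=2h$, the quantities $J_\pm=a(h\pm\chi)$ obey
\be
\dot J_\pm=\mp2\chi J_\pm-a\left[\frac{\sigma^2}{3}
+\frac{(1\pm s)\rho+3(1\mp s)P}{6F}\right] \; .
\ee
Let $J=\max(J_+,J_-)=a(h+|\chi|)$. Then $J\geq aH>0$, with equality
when $\dot\phi=0$. Whichever of $J_\pm$ equals $J$ has $\pm\chi\geq0$,
and hence a non-positive derivative, so $J$ never increases.

If $\dot\phi$ vanishes somewhere in $[t_1,t_2]$, let $t_0$ be its first
zero. Then
\be
(aH)(t_2)\leq J(t_2)\leq J(t_0)=(aH)(t_0)\leq M\,(aH)(t_1) \; .
\ee
Therefore:

\begin{result}
In the theory (\ref{Lxi}), let $\xi>5/24$ and let $V$ satisfy
(\ref{class}). In a flat universe satisfying (\ref{hyp}), each
accelerated phase lasts fewer than $\sqrt2$ e-folds and increases $aH$
at most by the factor $M(\xi)<24\xi$ of Eq.~(\ref{M}). This factor is
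optimal for every such $\xi$ and $V$. If $V=0$, then
$(aH)(t_2)\leq M(\xi)\,(aH)(t_1)$ for all $t_1<t_2$, however many
accelerated phases lie in between.
\end{result}

The assumption $F>0$ is indispensable in Results 3 and 4. For any
$\xi>1/6$, the empty solution $v=1+s$ extends backwards into the region
$F<0$, and $s\to\coth\theta$ as $N\to-\infty$. In this limit
$-q\to e^{2\theta}-1>0$, so the acceleration has lasted infinitely many
e-folds. The limit is one of the fixed points of Ref.~\cite{Hrycyna}.

\subsection{Negative potentials}

Whether NMC can compensate for a negative potential was also asked in
Ref.~\cite{F00}. Eq.~(\ref{new}) decides when this is possible at an
instant. To limit the duration, return to the theory (\ref{L}) and
assume $V\leq0$ and $w>0$. The second assumption says that the
gravitational coupling $1/F$ does not grow as fast as $a^2$.

Put $A=x/w>0$, $B=y/w\geq0$ and $U=-a^3V/(3Hw)\geq0$. Eq.~(\ref{k})
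gives $A+B\leq1+U$, and hence also $U\geq\max(0,A-1)$. For $q\leq0$,
Eqs.~(\ref{system}) then imply
\be
\frac{dA}{dN}\geq1-3AB+6AU\geq1-3A+3A^2+3A\max(0,A-1)>0 \; .
\ee
Integrating,
\be
\Delta N<\int_0^1\frac{dA}{1-3A+3A^2}
+\int_1^\infty\frac{dA}{1-6A+6A^2}
=\frac{4\pi}{3\sqrt3}+\frac{\ln(2+\sqrt3)}{2\sqrt3} \; .
\ee
The right hand side is less than $2.8$. Therefore:

\begin{result}
In any theory (\ref{L}) with $V\leq0$, a flat universe satisfying
(\ref{hyp}) and $\dot F>-2HF$ accelerates for fewer than $2.8$
consecutive e-folds.
\end{result}

The condition on $\dot F$ cannot be omitted. With $F=2\phi^2$ and
$V=-10\,(\sqrt2\,\phi)^{-9}$, the empty flat FLRW universe with
$\sqrt2\,\phi=a^{-2}$ and $H=a^{11}$ solves the field equations and
accelerates for infinitely many e-folds. Like the models of
Ref.~\cite{FLM}, it contracts in the Einstein frame.

\section{Specific potentials}

We now apply Result 2 to the potentials most often used in inflation.
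All statements refer to admissible solutions. Outside the kinetic
region, $\mu_+$ is an increasing function of $3\xi/D$, and it equals
$1$ at $\phi=0$. For $\xi<0$ it rises towards $\sqrt{1-6\xi}$ as
$|\phi|\to\infty$. For $0<\xi\leq5/24$ it varies monotonically with
$|\phi|$ and
\be \label{edge}
\mu_+\to\frac{1+\sqrt{5-24\xi}}{2}\qquad\mbox{as}\quad F\to0 \; .
\ee

\subsection{$V=V_0>0$}

Outside the kinetic region the criterion is $\mu_+<2$. Acceleration is
therefore possible at every $\phi$ if $\xi\geq-1/2$. For $\xi<-1/2$ it
is possible if and only if $D<4\xi/(1+2\xi)$. A sufficiently negative
coupling thus prevents a positive constant potential from accelerating
the universe at large $|\phi|$, although (\ref{old}) is satisfied
there.

\subsection{$V=\lambda\phi^n$}

Let $\lambda>0$, and let $n$ be a positive even integer. Outside the
kinetic region, and for $\phi\neq0$, the criterion is $3n\xi<2-\mu_+$.
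By Eq.~(\ref{edge}), accelerating solutions exist if and only if one of
the following holds:
\be \label{power}
\begin{array}{ll}
\xi\leq1/6 & \mbox{and}\quad n\xi<1/3 \; ,\\[3pt]
1/6<\xi\leq5/24 & \mbox{and}\quad 6n\xi<3-\sqrt{5-24\xi} \; ,\\[3pt]
\xi>5/24 \; . &
\end{array}
\ee
The first line replaces the necessary condition $n\xi<2/3$ of
Ref.~\cite{F00}. The potential belongs to the class (\ref{class}) when
$n\xi\geq1/2$.

For $n\geq4$ the second line of (\ref{power}) is never satisfied, and
acceleration is impossible exactly when
\be
\frac{1}{3n}\leq\xi\leq\frac{5}{24} \; .
\ee
For the quartic potential this is the interval $[1/12,5/24]$, whereas
(\ref{old}) excludes only the point $\xi=1/6$. For larger $\xi$
acceleration returns, but in flat universes Result 4 limits each phase
to fewer than $\sqrt2$ e-folds.

\subsection{$V=m^2\phi^2/2$}

For $n=2$ the first line of (\ref{power}) is $\xi<1/6$. The second line
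holds throughout its range, because $3-12\xi>0$ there and
\be
(3-12\xi)^2-(5-24\xi)=4(1-6\xi)^2>0 \; .
\ee
Conformal coupling is therefore the only coupling for which a free
massive field cannot accelerate the universe at all. For $\xi\geq1/4$,
Result 4 shows that an accelerated phase of a flat universe lasts fewer
than $\sqrt2$ e-folds, whatever the mass and the initial data. This
proves, in the region $F>0$, the absence of inflation at large positive
$\xi$ that Ref.~\cite{F00} inferred from the study of a particular
model.

\section{Discussion and conclusions}

Whether a nonminimally coupled scalar field can accelerate the universe
is a question about two quadratic forms, and it has an exact answer.
The known necessary condition (\ref{old}) corresponds to the value zero
of a Lagrange multiplier. The optimal value gives a condition that is
also sufficient, and that holds for all $\xi$ and in the presence of
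matter, shear and positive curvature.

The coupling at which NMC begins to act without a potential is $1/6$ if
a negative gravitational coupling is accepted, and $5/24$ if it is not.
In the latter case NMC remains a poor substitute for a potential. No
choice of coupling function, number of fields or ordinary matter lets a
flat universe accelerate while it expands by a factor
$e^{N_0}\simeq3.513$. For the coupling $\xi R\phi^2/2$, an increase of
$aH$ by $e^{60}$ would require $\xi>e^{60}/24$, which is more than
$10^{24}$.

These results have limits. The criterion of Sec.~3 guarantees that some
solution accelerates at a given field value; it does not make that
solution an attractor. The bounds of Sec.~4 are proved for flat
homogeneous universes. Among them $N_0$ and $M(\xi)$ are optimal, while
the constants $\sqrt2$ and $2.8$ are not claimed to be. Bounds on the
duration of acceleration in closed and in inhomogeneous universes are
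left for future work.

\end{document}
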